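\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^1}
\newcommand{\Rad}{\mathcal{R}}
\newcommand{\nm}[1]{\Vert #1\Vert}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[A kinetic proof for the critical Boltzmann equation]
{Small data global well-posedness for the $L^2$-critical Boltzmann
equation via the Radon transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen, Denlinger and Pavlovi\'c
on global well-posedness, scattering and propagation of regularity for
the planar Boltzmann equation with constant collision kernel and data
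small in $L^2_{x,v}$. Both collision terms are controlled through one
norm, built from the Radon transform in velocity. The scaling-critical
spacetime estimate for this norm follows from Plancherel's theorem and
the one-dimensional Sobolev inequality, with no Strichartz estimate.
Existence, uniqueness and regularity then all come from one Gronwall
inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Background.}

This paper concerns the Boltzmann equation with constant collision
kernel on $\R^2_x\times\R^2_v$,
\begin{equation}\label{eq:B}
(\partial_t+v\cdot\nabla_x)f=Q(f,f)=Q^+(f,f)-Q^-(f,f),
\qquad f(0)=f_0 .
\end{equation}
The gain term, the loss term and the spatial density are
\begin{gather*}
Q^+(f,g)(x,v)=\int_{\Sph}\int_{\R^2}f(x,v^*)g(x,u^*)\,du\,d\omega,\\
Q^-(f,g)=2\pi f\rho_g,\qquad \rho_g(x)=\int_{\R^2}g(x,v)\,dv,
\end{gather*}
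where $v^*=v-(\omega\cdot(v-u))\omega$ and
$u^*=u+(\omega\cdot(v-u))\omega$. Both scaling symmetries of
\eqref{eq:B} preserve the $L^2_{x,v}$ norm of the data.

The global theory near vacuum goes back to Illner and Shinbrot
\cite{IS}, who used the monotone scheme of Kaniel and Shinbrot
\cite{KS}. Ars\'enio \cite{Ar} brought kinetic Strichartz estimates to
the problem, and suggested combining them with that scheme. For
\eqref{eq:B}, global well-posedness under a smallness condition on the
critical norm alone is due to Chen, Denlinger and Pavlovi\'c
\cite{CDP}. Their central estimate, with
$U(t)g(x,v)=g(x-tv,v)$, is
\begin{equation}\label{eq:bilinear}
\nm{Q^+(U(t)f_0,U(t)g_0)}_{L^1_tL^2_{x,v}}
\le C\nm{f_0}_{L^2_{x,v}}\nm{g_0}_{L^2_{x,v}} .
\end{equation}
The endpoint kinetic Strichartz estimate is false \cite{BBGL}, and
\eqref{eq:bilinear} is obtained in \cite{CDP} by passing, through the
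Wigner transform, to a Schr\"odinger equation in four dimensions, where
the endpoint theorem of Keel and Tao \cite{KT} is available. The sequel
\cite{CDP2}, which treats large data, also derives \eqref{eq:bilinear}
from \cite{KT}.

The strategy of \cite{CDP} has since been carried to three dimensions.
He and Jiang \cite{HJ} and Chou, He, Jiang and Spector \cite{CHJS} treat
soft potentials with non-endpoint kinetic Strichartz estimates; it is
noted in \cite{HJ} that this method does not reach \eqref{eq:B}.
X.~Chen, Shen and Zhang \cite{CSZ} use the Schr\"odinger picture, atomic
function spaces and Littlewood--Paley analysis. Purely kinetic bilinear
estimates appear in the work of Hu, Liu, Peng and Zhou \cite{HLPZ} and
of Niesdroy \cite{Ni}, for data that are small in norms with spatial
derivatives.

\subsection{Summary of the present work.}

We reprove the main theorem of \cite{CDP} in full, with two
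simplifications.

The first is a direct kinetic proof of \eqref{eq:bilinear}. For fixed
$\omega$, the gain term is a product of two Radon transforms in $v$,
taken along perpendicular lines. Under free transport, each of them
gains half an $x$-derivative in the direction of its line. A Sobolev
inequality with a quarter of a derivative in each of two perpendicular
directions turns this into an $L^4_x$ bound, at the price of the
convergent integral $\int_0^{2\pi}|\cot\theta|^{1/2}d\theta$. The same
bound controls $\rho_f$. This replaces the Wigner transform, Lorentz
spaces and the Keel--Tao theorem.

The second is that all remaining estimates are instances of one Gronwall
inequality, Lemma \ref{lem:gronwall}. Applied to two solutions, it gives
uniqueness. Applied to consecutive terms of a single iteration, it gives
existence. Applied to a solution and its spatial translates, it gives
regularity. We thus need no two-sided Kaniel--Shinbrot scheme, no
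multilinear interpolation, no fractional Leibniz rule and no separate
local theory in Sobolev spaces. Apart from basic integration theory and
Plancherel's theorem, the only result quoted without proof is the
Sobolev inequality \eqref{eq:sob1}.

Several ideas are borrowed. From \cite{CDP} we keep the gain-only
solution as a majorant (see also \cite{Ar}), the weight
$\jb{\varepsilon v}^\alpha$ with small $\varepsilon$, the H\"older
estimate for the loss term, and the scattering argument. The product
formula for $Q^+$ is Bobylev's identity \cite{Bo} in physical variables,
and Lemma \ref{lem:gain} parallels the first step in the proof of
\eqref{eq:bilinear} in \cite{CDP}. The use of Plancherel's theorem in
time is the classical computation behind $L^2$ velocity averaging
\cite{GLPS}. The iteration with frozen collision frequency is standard,
and deducing regularity from stability and translation invariance is
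familiar from conservation laws \cite{Kr}.

\subsection{Main results.}

Throughout, $\alpha\in(\frac12,1)$ is fixed; it is the exponent written
$\frac12+$ in \cite{CDP}. We set $\jb v=(1+|v|^2)^{1/2}$ and
\[
\nm{g}_{H^{\alpha,\alpha}}
=\nm{\jb v^\alpha\jb{\nabla_x}^\alpha g}_{L^2_{x,v}} .
\]
For a time interval $I$, we say that $f$ belongs to $X(I)$ if
\begin{gather}
\jb v^\alpha Q^+(f,f)\in L^1(I;L^2_{x,v}),\label{eq:X1}\\
\rho_f\in L^2(I;L^\infty_x)\cap L^2(I;L^4_x),\label{eq:X2}\\
\jb v^\alpha f\in L^\infty(I;L^2_{x,v})\cap L^\infty(I;L^4_xL^2_v).
\label{eq:X3}
\end{gather}
Mild solutions are defined in Section \ref{sec:prelim}.

\begin{theorem}[{\cite[Theorem 1.1]{CDP}}]\label{thm:main}
There are absolute constants $\eta_0,C_1>0$ with the following property.
If $0\le f_0\in H^{\alpha,\alpha}$ and $\nm{f_0}_{L^2_{x,v}}<\eta_0$,
then \eqref{eq:B} has a non-negative mild solution
$f\in C([0,\infty);L^2_{x,v})$ such that:
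\begin{enumerate}
\item[(i)] $f\in X([0,\infty))$, and
\begin{equation}\label{eq:L2}
\nm{f}_{L^\infty_{t\ge0}L^2_{x,v}}^2
+\nm{Q^+(f,f)}_{L^1_{t\ge0}L^2_{x,v}}
\le C_1\nm{f_0}_{L^2_{x,v}}^2 ;
\end{equation}
\item[(ii)] for each $T<\infty$, every mild solution in $X([0,T])$ with
data $f_0$, whatever its sign, equals $f$ on $[0,T]$;
\item[(iii)] $U(-t)f(t)$ converges in $L^2_{x,v}$ as $t\to+\infty$;
\item[(iv)] $f\in L^\infty([0,T];H^{\alpha,\alpha})$ for each
$T<\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
The $H^{\alpha,\alpha}$ norm of $f_0$ may be arbitrarily large, and
$\eta_0,C_1$ do not depend on $\alpha$. The proof also covers
$\alpha=1$, once the integral in \eqref{eq:gagliardo} is replaced by
$\sup_{h\ne0}|h|^{-2}\nm{\delta_hg}_m^2$.
\end{remark}

\subsection{The local well-posedness theorem.}

A few more lines give the large data result \cite[Theorem 1.2]{CDP}. We
obtain it together with the persistence of regularity that was
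conjectured in \cite{CDP} and later settled in \cite{CSZ}.

\begin{theorem}\label{thm:local}
Let $s\in(0,\frac12)$ and $0\le f_0\in H^{\alpha,\alpha}$. There is a
time $T_0>0$, depending only on $s$ and $\nm{f_0}_{H^{s,s}}$, such that
\eqref{eq:B} has a unique mild solution in $X([0,T_0])$. This solution
is non-negative and lies in
$C([0,T_0];L^2_{x,v})\cap L^\infty([0,T_0];H^{\alpha,\alpha})$.
\end{theorem}

\section{Technical preliminaries}\label{sec:prelim}

In this section we fix notation and record two elementary facts.

\subsection{Transport with absorption.}

Write
\[
DF(t)=\int_0^tU(t-\sigma)F(\sigma)\,d\sigma,\qquad
F^\#(t,x,v)=F(t,x+tv,v).
\]
A \emph{mild solution} of \eqref{eq:B} is a measurable $f$ such that
$Q^\pm(f,f)^\#$ are integrable on bounded time intervals for almost
every $(x,v)$, and $f=Uf_0+DQ(f,f)$. Such identities, and the
corresponding inequalities, are meant for each $t$ and almost every
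$(x,v)$. For $f\in X([0,T])$ both collision terms lie in
$L^1([0,T];L^2_{x,v})$, so this is the usual Duhamel formula in
$L^2_{x,v}$.

\begin{lemma}\label{lem:abs}
Let $0\le\nu\in L^1([0,T];L^4_x)$, $F\in L^1([0,T];L^2_{x,v})$ and
$z_0\in L^2_{x,v}$. The equation $z=Uz_0+D(F-\nu z)$ has a unique
solution, and
\[
|z|\le U|z_0|+D|F| .
\]
If $z_0\ge0$ and $F\ge0$, then $z\ge0$.
\end{lemma}

\begin{proof}
By Minkowski's inequality, $\nu^\#$ and $F^\#$ are integrable in $t$ for
almost every $(x,v)$. For such $(x,v)$ the equation is a scalar linear
ODE, whose solution is
\[
z^\#(t)=e^{-\int_0^t\nu^\#}z_0
+\int_0^te^{-\int_\sigma^t\nu^\#}F^\#(\sigma)\,d\sigma .\qedhere
\]
\end{proof}

\subsection{A mixed Sobolev inequality.}

We use the Sobolev inequality on the line \cite[Chapter V]{St},
\begin{equation}\label{eq:sob1}
\nm{\phi}_{L^4(\R)}\le C\nm{\,|\partial|^{1/4}\phi}_{L^2(\R)},
\qquad\phi\in L^2(\R).
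\end{equation}
A hat denotes the Fourier transform in $x$, and $\omega^\perp$ is the
rotation of $\omega\in\Sph$ by $\pi/2$.

\begin{lemma}\label{lem:sob}
For all $\phi\in L^2(\R^2)$ and $\omega\in\Sph$,
\[
\nm{\phi}_{L^4(\R^2)}^2\le C\int_{\R^2}
|\xi\cdot\omega|^{1/2}|\xi\cdot\omega^\perp|^{1/2}
|\hat\phi(\xi)|^2\,d\xi .
\]
In particular $H^{1/2}(\R^2)\subset L^4(\R^2)$.
\end{lemma}

\begin{proof}
After rotating and mollifying, we may assume that $\omega=(1,0)$ and
$\phi\in H^1$. Apply \eqref{eq:sob1} in $x_1$, then Minkowski's
inequality, then \eqref{eq:sob1} in $x_2$:
\begin{align*}
\nm\phi_{L^4}
&\le C\nm{\,|\partial_1|^{1/4}\phi}_{L^4_{x_2}L^2_{x_1}}
\le C\nm{\,|\partial_1|^{1/4}\phi}_{L^2_{x_1}L^4_{x_2}}\\
&\le C\nm{\,|\partial_2|^{1/4}|\partial_1|^{1/4}\phi}_{L^2}.\qedhere
\end{align*}
\end{proof}

\section{The spacetime estimate for the gain term}

In this section we prove \eqref{eq:bilinear}. Define the Radon transform
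in velocity and an associated norm by
\begin{gather*}
\Rad_\omega g(x,p)=\int_\R g(x,p\omega+r\omega^\perp)\,dr,\\
N_0(g)=\Big(\int_{\Sph}\int_\R
\big\Vert(\Rad_\omega|g|)(\cdot,p)\big\Vert_{L^4_x}^2
\,dp\,d\omega\Big)^{1/2}.
\end{gather*}
The norm $N_0$ is increasing in $|g|$ and invariant under translations
in $x$. Like any mixed Lebesgue norm, it obeys Minkowski's integral
inequality and the monotone convergence theorem.

\begin{lemma}\label{lem:gain}
$\nm{Q^+(f,g)}_{L^2_{x,v}}\le N_0(f)N_0(g)$.
\end{lemma}

\begin{proof}
We may assume $f,g\ge0$. A collision exchanges the $\omega$-components
of the two velocities:
\[
v^*=(u\cdot\omega)\omega+(v\cdot\omega^\perp)\omega^\perp,\qquad
u^*=(v\cdot\omega)\omega+(u\cdot\omega^\perp)\omega^\perp .
\]
Integrating separately in $u\cdot\omega$ and $u\cdot\omega^\perp$ gives
\[
Q^+(f,g)(x,v)=\int_{\Sph}
\Rad_{\omega^\perp}f(x,v\cdot\omega^\perp)\,
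\Rad_\omega g(x,v\cdot\omega)\,d\omega .
\]
For fixed $\omega$, use $v\cdot\omega^\perp$ and $v\cdot\omega$ as
coordinates on $\R^2_v$. By H\"older's inequality in $x$, the
$L^2_{x,v}$ norm of the integrand is at most
$\nm{\Rad_{\omega^\perp}f}_{L^2_pL^4_x}\nm{\Rad_\omega g}_{L^2_pL^4_x}$.
Integrate in $\omega$ and apply Cauchy--Schwarz.
\end{proof}

\begin{proposition}\label{prop:key}
There is an absolute constant $C_0$ such that
\[
\nm{N_0(U(t)g)}_{L^2_t(\R)}\le C_0\nm{g}_{L^2_{x,v}} .
\]
\end{proposition}

\begin{proof}
By monotone convergence we may assume that $g$ is non-negative, bounded
and compactly supported. Put $\phi_\omega(t,x,p)=\Rad_\omega U(t)g(x,p)$.
Then
\[
\hat\phi_\omega(t,\xi,p)=e^{-itp\,\xi\cdot\omega}
\int_\R e^{-itr\,\xi\cdot\omega^\perp}
\hat g(\xi,p\omega+r\omega^\perp)\,dr .
\]
The integral is a Fourier transform in $r$, evaluated at
$t\,\xi\cdot\omega^\perp$. So for $\xi\cdot\omega^\perp\ne0$,
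Plancherel's theorem gives
\[
\int_\R\int_\R|\hat\phi_\omega(t,\xi,p)|^2\,dt\,dp
=\frac{2\pi}{|\xi\cdot\omega^\perp|}\int_{\R^2}|\hat g(\xi,v)|^2\,dv .
\]
Apply Lemma \ref{lem:sob} to $\phi_\omega(t,\cdot,p)$, with the same
$\omega$, and integrate in $t,p,\omega$:
\[
\int_\R N_0(U(t)g)^2\,dt\le C\iint|\hat g(\xi,v)|^2
\bigg(\int_{\Sph}
\frac{|\xi\cdot\omega|^{1/2}}{|\xi\cdot\omega^\perp|^{1/2}}
\,d\omega\bigg)\,d\xi\,dv .
\]
For every $\xi\neq0$ the inner integral equals
$\int_0^{2\pi}|\cot\theta|^{1/2}\,d\theta<\infty$.
\end{proof}

Lemma \ref{lem:gain}, Cauchy--Schwarz in $t$ and Proposition
\ref{prop:key} now give \eqref{eq:bilinear} with $C=C_0^2$.

\begin{remark}
The mixed form of Lemma \ref{lem:sob} is essential. The usual embedding
$\dot H^{1/2}(\R^2)\subset L^4(\R^2)$ would lead to the divergent
integral $\int|\sin\theta|^{-1}d\theta$. A version of Proposition
\ref{prop:key} with the $L^4_x$ norm outermost is implicit in
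\cite{CDP}, where it rests on \cite{KT}.
\end{remark}

\section{Tools for the full equation}

In this section we add a velocity weight, estimate the loss term, and
prove the Gronwall inequality.

\subsection{Weights and the spatial density.}

Fix $\varepsilon\in(0,1]$, to be chosen later, and set
\[
m(v)=\jb{\varepsilon v}^\alpha,\qquad
\nm g_m=\nm{mg}_{L^2_{x,v}},\qquad N(g)=N_0(mg).
\]
Let $L^2_m$ be the space with norm $\nm\cdot_m$. The weight $m$ is
comparable to $\jb v^\alpha$ and commutes with $U(t)$. From now on $C$
may depend on $\alpha$ and $\varepsilon$, whereas $C_0$ always denotes
the constant of Proposition \ref{prop:key}.

\begin{lemma}\label{lem:coll}
The following estimates hold:
\begin{align}
\nm{Q^+(f,g)}_m&\le N(f)N(g),\label{eq:Q+}\\
\nm{\rho_{|g|}}_{L^4_x}&\le CN(g),\label{eq:rho}\\
\nm{Q^-(f,g)}_m&\le2\pi\nm{mf}_{L^4_xL^2_v}\nm{\rho_g}_{L^4_x}
\le C\nm{mf}_{L^4_xL^2_v}N(g).\label{eq:Q-}
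\end{align}
\end{lemma}

\begin{proof}
Conservation of energy gives $|v|^2\le|v^*|^2+|u^*|^2$, and so
$m(v)\le m(v^*)m(u^*)$. Hence $m|Q^+(f,g)|\le Q^+(m|f|,m|g|)$, and
\eqref{eq:Q+} follows from Lemma \ref{lem:gain}.

On the line $v\cdot\omega=p$ we have $m(v)\ge\jb{\varepsilon p}^\alpha$.
Thus, for each $\omega$,
\[
\nm{\rho_{|g|}}_{L^4_x}
\le\int_\R\jb{\varepsilon p}^{-\alpha}
\nm{\Rad_\omega(m|g|)(\cdot,p)}_{L^4_x}\,dp
\le C\nm{\Rad_\omega(m|g|)}_{L^2_pL^4_x},
\]
because $\alpha>\frac12$. Averaging over $\omega$ gives \eqref{eq:rho}.
Finally, \eqref{eq:Q-} is H\"older's inequality in $x$ followed by
\eqref{eq:rho}.
\end{proof}

Regularity will be measured by finite differences. Let
$\tau_hg(x,v)=g(x-h,v)$ and $\delta_hg=\tau_hg-g$. The multiplier of
$\delta_h$ satisfies $|e^{-ih\cdot\xi}-1|\le2|h|^\alpha|\xi|^\alpha$
and, by scaling,
\[
\int_{\R^2}|e^{-ih\cdot\xi}-1|^2|h|^{-2-2\alpha}\,dh
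=c_\alpha|\xi|^{2\alpha},\qquad 0<c_\alpha<\infty .
\]
Plancherel's theorem therefore gives
\begin{gather}
\nm{\delta_hg}_m\le C|h|^\alpha\nm g_{H^{\alpha,\alpha}},
\label{eq:holder}\\
\nm g_{H^{\alpha,\alpha}}^2\simeq\nm g_m^2
+\int_{\R^2}\nm{\delta_hg}_m^2\,\frac{dh}{|h|^{2+2\alpha}} .
\label{eq:gagliardo}
\end{gather}

\subsection{A Gronwall inequality.}

Let $I$ be $[0,T]$ or $[0,\infty)$. For $w_0,F\ge0$, Minkowski's
inequality and Proposition \ref{prop:key} give
\begin{equation}\label{eq:duh}
\nm{N(DF)}_{L^2(0,t)}\le C_0\int_0^t\nm{F(\sigma)}_m\,d\sigma .
\end{equation}
Consequently, if $0\le w\le Uw_0+DF$ and
$A(t)=\nm{w_0}_m+\int_0^t\nm{F(\sigma)}_m\,d\sigma$, then
\begin{equation}\label{eq:lin}
\nm{w(t)}_m\le A(t),\qquad\nm{N(w)}_{L^2(0,t)}\le C_0A(t).
\end{equation}

\begin{lemma}\label{lem:gronwall}
Let $w,w_0,F\ge0$, with $w_0\in L^2_m$ and $N(w)\in L^2(I)$. Suppose
that, on $I$,
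\[
w\le Uw_0+DF,\qquad\nm{F(t)}_m\le a(t)N(w(t)),
\]
where $a\in L^2(I)$. Then
\[
\sup_{t\in I}\nm{w(t)}_m+\nm{N(w)}_{L^2(I)}\le K\nm{w_0}_m,
\]
with $K$ depending only on $\nm a_{L^2(I)}$.
\end{lemma}

\begin{proof}
The function $A$ in \eqref{eq:lin} is bounded, by Cauchy--Schwarz. Cut
$I$ into at most $1+4C_0^2\nm a_{L^2(I)}^2$ intervals, on each of which
the $L^2$ norm of $a$ is at most $1/(2C_0)$. If one of them has
endpoints $t_1<t_2$, then \eqref{eq:lin} gives
\[
A(t_2)-A(t_1)\le\nm a_{L^2(t_1,t_2)}\nm{N(w)}_{L^2(0,t_2)}
\le\tfrac12A(t_2).
\]
So $A$ at most doubles across each interval. Since $A(0)=\nm{w_0}_m$,
the claim follows from \eqref{eq:lin}.
\end{proof}

\section{Uniqueness}

In this section we prove a stability estimate. It will be used again in
Section \ref{sec:reg}.

\begin{proposition}\label{prop:stab}
Let $T<\infty$, and let $f,g\in X([0,T])$ be mild solutions of
\eqref{eq:B} with data $f_0,g_0\in L^2_m$. Assume $f\ge0$. Then the
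function
\[
a=N(f)+N(g)+C\nm{mg}_{L^4_xL^2_v},
\]
with $C$ as in \eqref{eq:Q-}, lies in $L^2(0,T)$, and
\[
\sup_{t\in[0,T]}\nm{f(t)-g(t)}_m\le K\nm{f_0-g_0}_m,
\]
where $K$ depends only on $\nm a_{L^2(0,T)}$. In particular, $f_0=g_0$
implies $f=g$.
\end{proposition}

\begin{proof}
By \eqref{eq:X1}--\eqref{eq:X3} and the first inequality in
\eqref{eq:Q-}, we have $Q(g,g)\in L^1([0,T];L^2_m)$. As
$|g|\le U|g_0|+D|Q(g,g)|$, \eqref{eq:lin} shows that
$N(g)\in L^2(0,T)$. The same applies to $f$, so $a\in L^2(0,T)$.

The difference $z=f-g$ satisfies
\[
z=U(f_0-g_0)+D\big[Q^+(f,z)+Q^+(z,g)-Q^-(g,z)-2\pi\rho_fz\big].
\]
Since $\rho_f\ge0$, Lemma \ref{lem:abs} removes the last term. Thus
$w=|z|$ obeys $w\le U|f_0-g_0|+DF$, where
\[
F=Q^+(f,w)+Q^+(w,|g|)+Q^-(|g|,w).
\]
By Lemma \ref{lem:coll}, $\nm F_m\le aN(w)$, and Lemma
\ref{lem:gronwall} applies.
\end{proof}

\section{The iteration below the gain-only solution}\label{sec:exist}

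In this section we construct the solution. Let $I$ be $[0,\infty)$ or
$[0,T_0]$, let $0\le f_0\in H^{\alpha,\alpha}$, and assume that
\begin{equation}\label{eq:small}
y:=\nm{N(U(t)f_0)}_{L^2(I)}\le\frac1{4C_0}.
\end{equation}
This is the only smallness condition we use.

\subsection{The gain-only equation.}

\begin{proposition}\label{prop:G}
There is a function $G\ge0$ with $G=Uf_0+DQ^+(G,G)$ on $I$, such that
$G\in X(I)$, $\nm{N(G)}_{L^2(I)}\le2y$, and
\begin{equation}\label{eq:G}
\nm{Q^+(G,G)}_{L^1(I;L^2_m)}\le4y^2,\qquad
\sup_{t\in I}\nm{G(t)}_m\le\nm{f_0}_m+4y^2 .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Existence.} Put $G_0=0$ and $G_{n+1}=Uf_0+DQ^+(G_n,G_n)$. This
sequence is non-negative and increasing. By \eqref{eq:duh} and
\eqref{eq:Q+}, the numbers $y_n=\nm{N(G_n)}_{L^2(I)}$ satisfy
$y_{n+1}\le y+C_0y_n^2$. Induction and \eqref{eq:small} give
$y_n\le2y$. By monotone convergence, $G=\lim G_n$ solves the equation
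and $\nm{N(G)}_{L^2(I)}\le2y$. Then \eqref{eq:G} follows from
\eqref{eq:Q+} and \eqref{eq:lin}. This proves \eqref{eq:X1} and the
first half of \eqref{eq:X3}. The $L^2_tL^4_x$ bound in \eqref{eq:X2}
follows from \eqref{eq:rho}.

\emph{Finite differences.} The translate $\tau_hG$ solves the same
equation with data $\tau_hf_0$. Hence $w=|\delta_hG|$ satisfies
\[
w\le U|\delta_hf_0|+D\big[Q^+(\tau_hG,w)+Q^+(w,G)\big].
\]
Lemma \ref{lem:gronwall}, with $a=2N(G)$, yields
\begin{equation}\label{eq:dG}
\sup_{t\in I}\nm{\delta_hG(t)}_m+\nm{N(\delta_hG)}_{L^2(I)}
\le K\nm{\delta_hf_0}_m,
\end{equation}
with $K$ independent of $h$. By \eqref{eq:gagliardo},
$G\in L^\infty(I;H^{\alpha,\alpha})$. Minkowski's inequality and the
embedding $H^{1/2}\subset L^4$ give
\[
\nm{mG}_{L^4_xL^2_v}\le\nm{mG}_{L^2_vL^4_x}
\le C\nm G_{H^{\alpha,\alpha}},
\]
which completes \eqref{eq:X3}.

\emph{The $L^2_tL^\infty_x$ bound on the density.} Write $\rho=\rho_G$.
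By \eqref{eq:rho}, \eqref{eq:dG} and \eqref{eq:holder},
\[
\nm{\delta_h\rho}_{L^2_tL^4_x}\le B|h|^\alpha
\]
for some $B<\infty$. We conclude as in Morrey's inequality. For
$k\ge0$, let $\chi_k$ be the uniform probability density on
$\{|x|\le2^{-k}\}$, so that $\nm{\chi_k}_{L^{4/3}}=C2^{k/2}$. The
functions $\rho_k=\chi_k*\chi_k*\rho$ converge to $\rho$ in
$L^2_tL^4_x$, and $\rho_0\in L^2_tL^\infty_x$ by H\"older's inequality.
Since $\chi_{k+1}-\chi_k$ has mean zero,
\[
\rho_{k+1}-\rho_k=(\chi_{k+1}+\chi_k)*
\int(\chi_{k+1}-\chi_k)(h)\,\delta_h\rho\,dh .
\]
Therefore
$\nm{\rho_{k+1}-\rho_k}_{L^2_tL^\infty_x}\le CB\,2^{k/2}2^{-k\alpha}$.
This is summable because $\alpha>\frac12$, which completes
\eqref{eq:X2}.
\end{proof}

\subsection{The full equation.}

\begin{proposition}\label{prop:f}
Equation \eqref{eq:B} has a mild solution $f\in C(I;L^2_m)$ with
$0\le f\le G$. In particular $f\in X(I)$, and \eqref{eq:G} holds with
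$f$ in place of $G$.
\end{proposition}

\begin{proof}
Start from $f^{(0)}=0$. Given $0\le f^{(n)}\le G$, use Lemma
\ref{lem:abs} to define $f^{(n+1)}$ by
\begin{equation}\label{eq:iter}
f^{(n+1)}=Uf_0
+D\big[Q^+(f^{(n)},f^{(n)})-2\pi\rho_{f^{(n)}}f^{(n+1)}\big].
\end{equation}
The same lemma gives $0\le f^{(n+1)}\le Uf_0+DQ^+(G,G)=G$.

Let $z_n=f^{(n+1)}-f^{(n)}$. Then $z_0=Uf_0$, and for $n\ge1$,
\begin{align*}
z_n=D\big[&Q^+(f^{(n)},z_{n-1})+Q^+(z_{n-1},f^{(n-1)})\\
&-Q^-(f^{(n)},z_{n-1})-2\pi\rho_{f^{(n)}}z_n\big].
\end{align*}
By Lemma \ref{lem:abs}, $|z_n|\le DL|z_{n-1}|$, where $L$ is the
positive linear operator
\[
Lw=Q^+(G,w)+Q^+(w,G)+Q^-(G,w).
\]
Summing, we find that $W_n=|z_0|+\dots+|z_n|$ satisfies
\[
W_n\le Uf_0+DLW_n .
\]
Fix a finite $T\in I$. By Lemma \ref{lem:coll},
$\nm{LW_n}_m\le aN(W_n)$, where
\[
a=2N(G)+C\nm{mG}_{L^4_xL^2_v}\in L^2(0,T).
\]
Also $N(W_n)\le(n+1)N(G)\in L^2(0,T)$. So Lemma \ref{lem:gronwall}
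bounds $\nm{W_n(t)}_m$ uniformly in $n$ and $t\le T$. Hence
$\sum_n|z_n(t)|\in L^2_m$ for each $t$, and $f^{(n)}(t)$ converges,
almost everywhere and in $L^2_m$, to a limit $f(t)$ with $0\le f\le G$.

The integrands defining the collision terms in \eqref{eq:iter} converge
almost everywhere, since $(v,u)\mapsto(v^*,u^*)$ preserves measure. They
are dominated by the integrands of $Q^\pm(G,G)$, and
$Q^\pm(G,G)\in L^1([0,T];L^2_m)$ by \eqref{eq:G} and \eqref{eq:Q-}. By
dominated convergence,
\[
f=Uf_0+DQ(f,f),\qquad Q^\pm(f,f)\in L^1([0,T];L^2_m).
\]
In particular $f\in C(I;L^2_m)$. The bounds
\eqref{eq:X1}--\eqref{eq:X3} and \eqref{eq:G} pass from $G$ to $f$
because $0\le f\le G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, parts (i) and (ii)]
Take $\eta_0=1/(8C_0^2)$ and $I=[0,\infty)$. By dominated convergence,
we can choose $\varepsilon$ so small that
$\nm{f_0}_m\le2\nm{f_0}_{L^2_{x,v}}$. Proposition \ref{prop:key} then
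gives
\[
y\le2C_0\nm{f_0}_{L^2_{x,v}}\le\frac1{4C_0},
\]
so Proposition \ref{prop:f} provides a non-negative solution
$f\in X([0,\infty))$. We have
\[
4y^2\le16C_0^2\nm{f_0}_{L^2_{x,v}}^2\le2\nm{f_0}_{L^2_{x,v}} .
\]
As $m\ge1$, \eqref{eq:G} yields \eqref{eq:L2} with $C_1=16(1+C_0^2)$.
Part (ii) is Proposition \ref{prop:stab}.
\end{proof}

\section{Scattering}

In this section we prove Theorem \ref{thm:main}(iii), by the argument of
\cite{CDP}. Write
\[
U(-t)f(t)=f_0+J^+(t)-J^-(t),\qquad
J^\pm(t)=\int_0^tQ^\pm(f,f)^\#(\sigma)\,d\sigma .
\]
Both $J^+$ and $J^-$ are non-negative and increasing in $t$. By
\eqref{eq:L2}, $J^+(t)$ converges in $L^2_{x,v}$ to a limit
$J^+(\infty)$. Since $f\ge0$, we have
$J^-(t)\le f_0+J^+(\infty)\in L^2_{x,v}$. So $J^-(t)$ also converges in
$L^2_{x,v}$, by dominated convergence. \qed

\section{Propagation of regularity}\label{sec:reg}

In this section we prove Theorem \ref{thm:main}(iv). Let
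$f\in X([0,T])$ be any non-negative mild solution with
$f_0\in H^{\alpha,\alpha}$. Its translate $g=\tau_hf$ is a mild solution
in $X([0,T])$ with data $\tau_hf_0$. For this pair, the function $a$ of
Proposition \ref{prop:stab} does not depend on $h$. Hence there is one
constant $K$ such that
\[
\nm{\delta_hf(t)}_m\le K\nm{\delta_hf_0}_m
\qquad\text{for all }h\in\R^2,\ t\in[0,T].
\]
Square this and integrate against $|h|^{-2-2\alpha}dh$. By
\eqref{eq:gagliardo},
\[
\nm{f(t)}_{H^{\alpha,\alpha}}
\le C\nm{f(t)}_m+CK\nm{f_0}_{H^{\alpha,\alpha}},
\]
which is bounded on $[0,T]$. The proof of Theorem \ref{thm:main} is
complete. \qed

\section{The local well-posedness theorem}

In this section we prove Theorem \ref{thm:local}. By Propositions
\ref{prop:stab} and \ref{prop:f} and Section \ref{sec:reg}, it suffices
to verify \eqref{eq:small} on $I=[0,T_0]$ for some $\varepsilon$.

Let $M=\nm{f_0}_{H^{s,s}}$ and $R\ge1$. Define $g$ by restricting
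$\hat f_0$ to the set $\{|\xi|\le R,\ |v|\le R\}$, so that
$\nm{f_0-g}_{L^2_{x,v}}\le R^{-s}M$. Minkowski's inequality and
Cauchy--Schwarz along each line, followed by Lemma \ref{lem:sob}, give
\[
N_0(U(t)g)\le C'R^{1/2}\nm g_{L^2_vL^4_x}\le C''RM,
\]
with absolute constants $C',C''$. Decompose
$mf_0=g+(f_0-g)+(m-1)f_0$, and apply Proposition \ref{prop:key} to the
last two terms:
\[
y\le C''RMT_0^{1/2}+C_0R^{-s}M+C_0\nm{(m-1)f_0}_{L^2_{x,v}} .
\]
Choose $R$ and then $T_0$, in terms of $s$ and $M$ only, so that each of
the first two terms is at most $1/(12C_0)$. The third term is also at
most $1/(12C_0)$ once $\varepsilon$ is small. This gives
\eqref{eq:small}. \qed

\end{document}
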